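\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Ho}{\mathsf{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Energy-minimal diffeomorphisms]{Energy-minimal diffeomorphisms between doubly connected surfaces for conformally invariant elliptic energies}
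\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalaj proved that the Dirichlet energy of homeomorphisms between doubly connected Riemann surfaces is minimized by a diffeomorphism if the modulus of the domain does not exceed that of the target and the target metric has bounded curvature and finite area. We show that the theorem is a consequence of conformal invariance and ellipticity alone.

\smallskip
{\it It holds for every smooth conformally invariant integrand that satisfies the strict Legendre--Hadamard condition. In particular, it holds for every smooth Finsler target, whatever its curvature and area.}

\smallskip
We also determine the form of the set of all finite moduli for which a minimizer exists. If the target has modulus $\omega$, this set is $(0,\omega]\cup(\tau_\circ,\tau_\diamond]$. It can be disconnected, even for a Riemannian metric of finite area.
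\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ and $\Omega^*$ be doubly connected plane domains. We write $\Ho(\Omega,\Omega^*)$ for the class of sense-preserving $W^{1,2}_{loc}$-homeomorphisms of $\Omega$ onto $\Omega^*$. No boundary values are prescribed. Iwaniec, Koh, Kovalev and Onninen \cite{IKKO} proved that, for bounded domains with $\Mod\Omega\le\Mod\Omega^*$, the Dirichlet integral is minimized in this class by a diffeomorphism. Here $\Mod\{r<|z|<R\}=\log(R/r)$. Kalaj \cite[Theorem~1.1]{K} extended their theorem to the energy
\begin{equation}\label{dir}
\int_\Omega\rho^2(h)\,|Dh|^2,
\end{equation}
where $\rho$ is a smooth metric on $\Omega^*$ with bounded Gauss curvature and finite area, and $|\cdot|$ is the Hilbert--Schmidt norm. Both proofs use harmonic replacement and a theorem of Rad\'o--Kneser--Choquet type, and so depend on the Riemannian form of \eqref{dir}. In this paper we remove that restriction, together with the conditions on curvature and area. We first describe the energies.

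\subsection{Conformally invariant energies}
Let $\M$ be the set of nonzero real $2\times2$ matrices $A$ with $\det A\ge0$. It is a manifold whose boundary consists of the matrices of rank one. A matrix is \emph{conformal} if it acts as multiplication by a nonzero complex number.

\begin{definition}
An \emph{elliptic conformal integrand} on $\Omega^*$ is a real function $W\in C^\infty(\Omega^*\times\M)$, smooth up to the boundary of $\M$, such that for all $(w,A)$
\begin{enumerate}
\item[(W1)] $W(w,AQ)=W(w,A)\det Q$ for every conformal $Q$;
\item[(W2)] $D_A^2W(w,A)[B,B]>0$ for every $B$ of rank one.
\end{enumerate}
We put $W(w,0)=0$.
\end{definition}

Condition (W1) says that $\int W(h,Dh)$ is invariant under conformal changes of variable in $\Omega$. Equivalently,
\[
W(h,Dh)=|h_z|^2\,\Lambda(h,\nu),\qquad \nu=h_{\bar z}/\overline{h_z},
\]
with $\Lambda$ smooth on $\Omega^*\times\{|\nu|\le1\}$. The energy \eqref{dir} is the case $\Lambda=2\rho^2(1+|\nu|^2)$. Condition (W2) is the strict Legendre--Hadamard condition. We assume neither convexity nor isotropy in the target, and we assume nothing about $W$ near $\partial\Omega^*$.

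By Lemma~\ref{structure}, the minimum
\[
\kappa(w)=\min_{\det A>0}\frac{W(w,A)}{\det A}
\]
is attained on exactly one class $\{AQ: Q\text{ conformal}\}$, which depends smoothly on $w$. These classes define a conformal structure on $\Omega^*$, and we denote its modulus by $\Mod_W\Omega^*$. The \emph{energy} of $h\in\Ho(\Omega,\Omega^*)$ is
\begin{equation}\label{energy}
\E[h]=\int_\Omega\big(W(h,Dh)-\kappa(h)J_h\big)\in[0,\infty],\qquad J_h=\det Dh.
\end{equation}
Planar $W^{1,2}_{loc}$-homeomorphisms satisfy Lusin's condition $(N)$, and hence the change of variables formula \cite{AIMb}. So if $\kappa$ is integrable, $\E[h]$ differs from $\int W(h,Dh)$ by the constant $\int_{\Omega^*}\kappa$, and the two functionals have the same minimizers. For \eqref{dir} we have $\kappa=2\rho^2$, $\Mod_W\Omega^*=\Mod\Omega^*$ and $\E[h]=4\int\rho^2(h)|h_{\bar z}|^2$. This is the usual substitute for \eqref{dir} when the area is infinite; see for instance \cite{DMM}.

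\subsection{Statement of results}

\begin{theorem}\label{main}
Let $W$ be an elliptic conformal integrand on $\Omega^*$, and let $\Omega$ have finite modulus with
\[
\Mod\Omega\le\Mod_W\Omega^*.
\]
If $\Mod_W\Omega^*=\infty$, assume that some member of $\Ho(\Omega,\Omega^*)$ has finite energy. Then $\E$ attains a finite minimum in $\Ho(\Omega,\Omega^*)$. The minimizer is a $C^\infty$-diffeomorphism, and any two minimizers differ by a conformal automorphism of $\Omega$.
\end{theorem}

The proviso for infinite modulus is needed already for the metrics of \cite{K}. Indeed, $\rho(w)=(|w|\log(1/|w|))^{-1}$ has curvature $-1$ and finite area in $0<|w|<1/2$. The puncture is at infinite distance, so every homeomorphism from an annulus of finite modulus has infinite energy. The one case of \cite[Theorem~1.1]{K} with $\Mod\Omega=\infty$ is that of two punctured disks, where the minimizers are the conformal maps.

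A \emph{smooth Finsler metric} is a function $N(w,\zeta)$ on $\Omega^*\times\C$ that is positively $1$-homogeneous in $\zeta$ and, for $\zeta\ne0$, is smooth and positive with $D^2_\zeta(N^2)$ positive definite. Its Korevaar--Schoen integrand \cite{KS} is
\begin{equation}\label{KS}
W(w,A)=\frac1\pi\int_0^{2\pi}N^2(w,Ae^{i\theta})\,d\theta .
\end{equation}
For $N=\rho(w)|\zeta|$ this is the integrand of \eqref{dir}.

\begin{corollary}\label{finsler}
Theorem~\ref{main} applies to \eqref{KS} for every smooth Finsler metric on $\Omega^*$. In particular, it applies to every smooth positive $\rho$, with no condition on curvature or area.
\end{corollary}

The second theorem covers the remaining finite moduli. By conformal invariance, the infimum of $\E$ in $\Ho(\Omega,\Omega^*)$ depends on $\Omega$ only through $\tau=\Mod\Omega$. We call it $\EE(\tau)$.

\begin{theorem}\label{range}
Let $W$ be an elliptic conformal integrand with $\omega=\Mod_W\Omega^*<\infty$, and put
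\[
\tau_\circ=\sup\{\tau<\infty:\EE(\tau)=0\}\in[\omega,\infty].
\]
There is $\tau_\diamond\in[\tau_\circ,\infty]$ such that, for $0<\tau<\infty$, the infimum $\EE(\tau)$ is attained if and only if
\[
\tau\le\omega\qquad\text{or}\qquad\tau_\circ<\tau\le\tau_\diamond .
\]
The minimizer is then a $C^\infty$-diffeomorphism, unique up to a conformal automorphism of $\Omega$. Moreover:
\begin{enumerate}[(a)]
\item If $\Omega^*$ is bounded by two smooth Jordan curves and $W$ extends to an elliptic conformal integrand on $\overline{\Omega^*}$, then $\tau_\circ=\omega<\tau_\diamond$.
\item For some smooth Riemannian metric of finite area, $\omega<\tau_\circ<\tau_\diamond$.
\end{enumerate}
\end{theorem}

Thus, as the modulus of the domain grows, minimizers may cease to exist and then appear again.

The proof runs as follows. In \S\ref{matsec} we show that $W$ is supported from below, at every matrix, by a quadratic integrand. It follows in \S\ref{minsec} that a diffeomorphism with constant diagonal Hopf tensor is the only minimizer. Such diffeomorphisms correspond to solutions of one scalar equation of minimal surface type (\S\ref{scalsec}). In the coordinates of $\Omega$, a quantity comparable to the reciprocal of the distortion is a supersolution of a uniformly elliptic equation, and this gives compactness (\S\ref{compsec}). We solve approximating problems in \S\ref{apprsec} and pass to the limit in \S\ref{proofsec}. Corollary~\ref{finsler} and Theorem~\ref{range}(b) are proved in \S\ref{exsec}. The existence theorems of \cite{IKKO,K} are not used.

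\begin{remark}
For circular annuli and radial metrics, the range of existence was found in \cite{AIM,Krad}. Energies given by a convex function of the distortion are studied in \cite{MM,MY,GTi}. These are isotropic, and the superlinear ones are singular at $\det A=0$ and lie outside our class.

Several ideas below have predecessors. A conformal structure is attached to an energy by Lytchak and Wenger \cite{LW}. Lemma~\ref{support} is related to the theorem of Martin, Ghiba and Neff \cite{MGN} that rank-one convexity implies polyconvexity for planar isotropic isochoric energies. For \eqref{dir}, inequality \eqref{tangent} is in \cite[\S10]{IKKO} and \cite[\S8]{K}; for similar proofs of minimality see \cite{CH,MY2}. The link between minimizers of the Dirichlet integral and minimal surfaces is used in \cite{KL}. Deriving a gradient bound from a Harnack inequality is a classical method for equations of minimal surface type in two variables; see \cite{S}.
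\end{remark}

\section{Stationary matrices}\label{matsec}

Vectors and rows of matrices are identified with complex numbers, so that $i$ is the rotation by $\pi/2$. Positive constants $c,C$, and those implied by $\asymp$, are uniform for $w$ in compact sets. We often omit $w$ from the notation.

Define the \emph{Hopf tensor}
\[
T(A)=A^{\top}D_AW(A)-W(A)I .
\]
Differentiating (W1) in $Q$ at $Q=I$ shows that $T$ is symmetric and trace-free. Differentiating it in $A$ gives $T(AQ)=Q^\top T(A)Q$. Adding a multiple of $\det A$ to $W$ does not change $T$. For $\gamma\in\R$, we call $A$ \emph{$\gamma$-stationary} if
\[
\det A>0\quad\text{and}\quad T(A)=\diag(\gamma,-\gamma).
\]
Every matrix with positive determinant becomes $\gamma$-stationary, for some $\gamma\ge0$, after multiplication on the right by a rotation. For \eqref{dir}, the matrix $Df$ is $\gamma$-stationary when $J_f>0$ and $\rho^2(f)f_z\overline{f_{\bar z}}=\gamma/4$.

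If $A$ has rank one, homogeneity and (W2) give
\begin{equation}\label{pos}
2W(A)=D^2_AW(A)[A,A]>0 .
\end{equation}

\begin{lemma}\label{support}
Let $A_0$ be $\gamma$-stationary. Let $\ell$ be the first row of $A_0^{-1}$ if $\gamma\ge0$, and the second row if $\gamma<0$. Then for every $A$ with $\det A\ge0$,
\begin{equation}\label{defect}
\delta(A_0,A):=W(A)-|\gamma|\,|\ell A|^2-\big(W(A_0)-|\gamma|\big)\det(A_0^{-1}A)\ge0 .
\end{equation}
Equality holds exactly when $A_0^{-1}A$ is conformal or zero.
\end{lemma}

\begin{proof}
Multiplying $A_0$ on the right by $i$ if necessary, we may assume $\gamma\ge0$. If $\ell A=0$, then $\det A=0$ and we use \eqref{pos}. Otherwise, since $\delta(A_0,\cdot)$ satisfies (W1), we may assume $\ell A=(1,0)$. Then
\begin{equation}\label{slice}
A=A_0(I+B),\qquad B=\begin{pmatrix}0&0\\ b_1&b_2\end{pmatrix},\qquad \det(A_0^{-1}A)=1+b_2 .
\end{equation}
The segment from $A_0$ to $A$ lies in $\M$ and has a direction of rank one, unless $B=0$. By (W2),
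\[
W(A)\ge W(A_0)+\langle A_0^\top D_AW(A_0),B\rangle=\gamma+\big(W(A_0)-\gamma\big)(1+b_2),
\]
with equality only for $B=0$.
\end{proof}

\begin{lemma}\label{structure}
Regard $W/\det$ as a function on the disk $|\nu|<1$ of classes $\{AQ\}$. It has exactly one critical point. This point is a nondegenerate global minimum and depends smoothly on $w$.
\end{lemma}

\begin{proof}
By \eqref{pos} the function tends to $+\infty$ as $|\nu|\to1$, so it has a minimum. Its derivative at $A$ in the direction $AB$ is $\langle T(A),B\rangle/\det A$. Hence the critical points are the $0$-stationary matrices, and by Lemma~\ref{support} any critical class is the strict global minimum. The matrices \eqref{slice} with $b_2>-1$ form a chart of the disk in which $\det$ is affine. In this chart the Hessian of $W/\det$ at the critical point is that of $W$ divided by $\det A_0$, which is positive definite by (W2). The implicit function theorem gives smoothness.
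\end{proof}

\subsection{Normalization}
Put
\[
Z(a,b)=\{z\in\C/2\pi i\mathbb Z: a<\re z<b\}.
\]
Conditions (W1) and (W2) are preserved by sense-preserving smooth changes of variable in the target and by subtracting $\kappa\det A$. So we uniformize the conformal structure of $W$, and assume from now on that
\[
\Omega=Z(0,\tau),\qquad \Omega^*=Z(a_*,b_*),\qquad \omega=b_*-a_*\le\infty,
\]
and that $W$ is \emph{normalized}: $W\ge0$, with equality in $\M$ exactly at the conformal matrices. Then $\E[h]=\int W(h,Dh)$. By Lemma~\ref{structure} and \eqref{pos},
\begin{equation}\label{We}
W(w,A)\asymp W_e(A):=|A|^2-2\det A .
\end{equation}
We write $z=x+iy$ in $\Omega$ and $w=s+it$ in $\Omega^*$. After composition with $z\mapsto\tau-z$, every member of $\Ho(\Omega,\Omega^*)$ takes the left end to the left end, and we assume that it does.

By \eqref{We}, the energy stays finite if we precompose with a piecewise affine change of $x$ that is a translation near each end. So if $\EE(\tau)$ is finite for one finite $\tau$, it is finite for all of them. This is the case when $\omega<\infty$, because $\EE(\omega)=0$.

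\section{Stationary mappings and minimality}\label{minsec}

Let $D=Z(a,b)\subseteq\Omega^*$. A \emph{$\gamma$-stationary embedding} of $D$ is a smooth embedding $g=X+iY$ into $\C/2\pi i\mathbb Z$ with two properties. First, $Y$ increases by $2\pi$ along the circles $s=\mathrm{const}$. Second, $Dg(w)^{-1}$ is $\gamma$-stationary for $W(w,\cdot)$ at every $w$, with the same constant $\gamma$. The $0$-stationary embeddings are the conformal ones.

\begin{proposition}\label{calib}
Let $g\colon D\to Z(0,\tau)$ be a $\gamma$-stationary embedding, and let $f=g^{-1}\colon g(D)\to D$. Let $G$ be a doubly connected domain of finite modulus $\tau'$, and let $h\in\Ho(G,D)$ have finite energy. Put $U=X\circ h$ if $\gamma\ge0$ and $U=Y\circ h$ if $\gamma<0$. Then
\begin{equation}\label{identity}
\E[h]=\E[f]+|\gamma|\Big(\int_G|\nabla U|^2-|g(D)|\Big)+\int_G\delta\big(Dg(h)^{-1},Dh\big),
\end{equation}
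where the middle term is absent if $\gamma=0$. If $\gamma<0$, then $\int_G|\nabla U|^2\ge2\pi\tau'$. If $g(D)=Z(0,\tau)$, then for either sign of $\gamma$
\begin{equation}\label{tangent}
\E[h]\ge\E[f]+2\pi\gamma(\tau-\tau'),
\end{equation}
with equality only if $g\circ h$ is conformal.
\end{proposition}

\begin{proof}
Let $\Phi=g\circ h$. With $A_0=Dg(h)^{-1}$ and $A=Dh$, formula \eqref{defect} reads
\[
W(h,Dh)+|\gamma|J_\Phi=\big(W(f,Df)\circ\Phi\big)J_\Phi+|\gamma|\,|\nabla U|^2+\delta .
\]
All terms are nonnegative. Integration and a change of variables give \eqref{identity}.

By conformal invariance we may take $G=Z(0,\tau')$. The function $Y\circ h$ changes by $2\pi$ along each circle $x=\mathrm{const}$. By the Cauchy--Schwarz inequality its Dirichlet integral is at least $2\pi\tau'$. If $g$ is onto, $X\circ h$ changes by $\tau$ along each segment $y=\mathrm{const}$. Its Dirichlet integral is then at least $2\pi\tau^2/\tau'\ge2\pi(2\tau-\tau')$. Since $|g(D)|=2\pi\tau$, we obtain \eqref{tangent}. Equality forces $\delta=0$ a.e., so $\Phi_{\bar z}=0$ by Lemma~\ref{support}.
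\end{proof}

\begin{corollary}\label{min}
Let $g$ be a $\gamma$-stationary embedding of $D$ onto $Z(0,\tau)$, and let $f=g^{-1}$. If $\Ho(Z(0,\tau),D)$ contains a map of finite energy, then $f$ is the minimizer in this class, unique up to a conformal automorphism. If $\Mod D<\infty$, then
\begin{equation}\label{sign}
\E[f]\le2\pi\gamma(\Mod D-\tau),
\end{equation}
and $\gamma$ has the sign of $\Mod D-\tau$.
\end{corollary}

\begin{proof}
Apply \eqref{tangent}, first with $\tau'=\tau$ and then with $h$ the identity of $D$. For the sign, note that $\E[f]>0$ when $\gamma\ne0$, and that $\tau=\Mod D$ when $\gamma=0$.
\end{proof}

\section{Reduction to a scalar equation}\label{scalsec}

For a row vector $p$, define
\begin{equation}\label{F}
F(w,p)=\min_{\det A>0}\frac{W(w,A)+|pA|^2}{\det A},\qquad v(p)=\sqrt{1+|p|^2}.
\end{equation}
The function $F$ is even in $p$. The quotient depends only on the class of $A$, so for $p\neq0$ we may require $pA=(0,1)$. This means that $p$ is the second row of $A^{-1}$.

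\begin{lemma}\label{Flemma}
The function $F$ is smooth, and $F(w,p)=|p|^2+O(|p|^4)$ as $p\to0$.
\begin{enumerate}[(a)]
\item Let $\det A>0$, and let $\xi,p$ be the rows of $A^{-1}$. Then $A$ is $1$-stationary if and only if it is a minimizer in \eqref{F}, and this holds if and only if $2i\xi=F_p(w,p)$.
\item We have $|F_p|+|F_{pww}|\le C$ and, as quadratic forms,
\[
c\,v_{pp}\le F_{pp}\le C\,v_{pp},\qquad -C\,v_{pp}\le F_{ppw_k}\le C\,v_{pp}\quad(k=1,2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $p=0$, smoothness and the expansion follow from Lemma~\ref{structure} and the implicit function theorem.

Let $p=n/\epsilon$ with $|n|=1$ and $\epsilon>0$, and put $m=-in$. The matrices with $pA=(0,1)$ and $\det A>0$ have columns $\alpha m$ and $\epsilon n+\beta m$, where $\alpha>0$ and $\beta\in\R$. Their determinant is $\alpha\epsilon$. Let $V(\epsilon,\beta)$ be the value of $W$ at the matrix with columns $m$ and $\epsilon n+\beta m$. Then
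\[
\epsilon F(w,n/\epsilon)=\min_{\alpha>0,\ \beta\in\R}\Theta,\qquad
\Theta=\frac1\alpha+\alpha V\Big(\frac\epsilon\alpha,\frac\beta\alpha\Big).
\]
The function $\Theta$ is smooth for $\epsilon\ge0$, including $\epsilon=0$. By (W2), $V$ has positive definite Hessian. So the second term of $\Theta$ is convex in $(\alpha,\beta)$ and has positive second derivative in $\beta$. It follows that the Hessian of $\Theta$ in $(\alpha,\beta)$ is positive definite. By \eqref{We}, $\Theta\ge(1+c(\alpha-\epsilon)^2+c\beta^2)/\alpha$. Hence $\Theta$ has a unique critical point, which is its minimum and is smooth in $(w,n,\epsilon)$ for $\epsilon\ge0$. Consequently the function
\[
\widehat F(w,p,\epsilon)=\epsilon F(w,p/\epsilon),
\]
which is $1$-homogeneous in $(p,\epsilon)$, is smooth on $\{\epsilon\ge0,\ (p,\epsilon)\ne0\}$.

(a) When $pA=(0,1)$, the Hopf tensor of $A\mapsto|pA|^2$ is $\diag(-1,1)$. So $A$ is a critical point of the quotient in \eqref{F}, and hence its minimum, exactly when $T(A)=\diag(1,-1)$. At the minimum, differentiation in $p$ gives $F_p=2b/\det A=2i\xi$, where $b$ is the second column of $A$. Conversely, this equation determines $\xi$, and hence $A$, from $p$.

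(b) Consider any smooth $1$-homogeneous function on the closed half-space with the origin removed. Its gradient is bounded. Its Hessian is $(-1)$-homogeneous and annihilates the radial direction. At $P=(p,1)$, in the direction $E=(e,0)$, the Hessian is therefore bounded in absolute value by
\[
C\,|E\wedge P|^2/|P|^3=C\,v_{pp}[e,e].
\]
Applied to $\widehat F$ and its $w$-derivatives, this gives all assertions except the lower bound for $F_{pp}$.

For small $c>0$, the integrand $W-c|A|^2$ still satisfies (W1) and (W2), which is all that Lemma~\ref{support} uses. Fix $p_0$ and a minimizer $A_0$ in \eqref{F} for $p_0$. Rotate $A_0$ so that it is stationary for $W-c|A|^2$. The lemma gives a row $\eta$ and a number $k$ with
\[
W(A)\ge W^\flat(A):=c|A|^2+|\eta A|^2+k\det A\qquad(A\in\M),
\]
with equality at $A_0$. Testing on matrices of rank one shows that $|\eta|\le C$. Thus $W^\flat(A)=|SA|^2+k\det A$, where $S$ is symmetric and $\sqrt c\,I\le S\le CI$. The function \eqref{F} for $W^\flat$ is
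\[
F^\flat(p)=k+2\sqrt{\det(S^2+p^\top p)}=k+2\det S\,\sqrt{1+|pS^{-1}|^2}.
\]
Clearly $F\ge F^\flat$. Since $W$ and $W^\flat$ agree to first order at $A_0$, this matrix is a critical point of $(W^\flat+|p_0A|^2)/\det A$. By Lemma~\ref{structure} it is the minimum, so $F(p_0)=F^\flat(p_0)$. Hence $F_{pp}(p_0)\ge F^\flat_{pp}(p_0)$. Finally, $F^\flat-k=|LP|$ for a linear map $L$ of $\R^3$ with $L$ and $L^{-1}$ bounded. Therefore
\[
F^\flat_{pp}[e,e]=|LE\wedge LP|^2/|LP|^3\asymp v_{pp}[e,e].\qedhere
\]
\end{proof}

Integrating (b) along rays from $p=0$ gives
\[
F\asymp v-1\asymp|p|^2/v,\qquad F_p\cdot p\asymp|p|^2/v,\qquad |F_p|\asymp|p|/v .
\]
So for a $1$-stationary matrix $A$ whose inverse has rows $\xi,p$,
\begin{equation}\label{sizes}
|\xi|\asymp\frac{|p|}{v},\qquad \det A^{-1}=i\xi\cdot p\asymp\frac{|p|^2}{v},\qquad W(A)=F\det A-1\le C .
\end{equation}
In particular, the distortion $|A|^2/\det A$ is comparable to $v$.

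For $\gamma\ne0$ and an embedding $g$, define the possibly multivalued functions $u,u^*$ by
\[
u^*+iu=\sqrt\gamma\,g,\qquad\text{where }\sqrt\gamma=i\sqrt{|\gamma|}\text{ if }\gamma<0 .
\]
Thus $(u^*,u)=\sqrt\gamma\,(X,Y)$ for $\gamma>0$, and $(u^*,u)=\sqrt{|\gamma|}\,(-Y,X)$ for $\gamma<0$. By Lemma~\ref{Flemma}(a), $(Dg)^{-1}$ is $\gamma$-stationary exactly when
\begin{equation}\label{system}
2i\nabla u^*=F_p(w,\nabla u).
\end{equation}
The integrability condition for \eqref{system} is
\begin{equation}\label{mse}
\dv F_p(w,\nabla u)=0 .
\end{equation}

We record three consequences. First, by \eqref{sizes} and \eqref{We}, the inverse $f$ of a $\gamma$-stationary embedding satisfies
\begin{equation}\label{Df}
|Df|^2\le2J_f+C|\gamma| .
\end{equation}
Second, if $\gamma<0$, then integration of \eqref{system} over a fixed circle $s=s_0$ gives
\begin{equation}\label{flux}
4\pi\sqrt{|\gamma|}=\int_{s=s_0}F_{p_1}(w,\nabla u)\,dt\le C .
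\end{equation}
Third, \eqref{system} can be written as the linear system
\begin{equation}\label{linear}
i\nabla u^*=\sigma\nabla u,\qquad \sigma(w)=\tfrac12\int_0^1F_{pp}(w,\theta\nabla u)\,d\theta .
\end{equation}
For any smooth positive definite symmetric $\sigma$, a nonconstant solution $u^*+iu$ of such a system is locally quasiregular. By the theorem of Hartman and Wintner \cite{HW}, near a zero of $\nabla u$ it is asymptotic to $w^k$ with $k\ge2$, after affine changes of the variables. Hence \emph{an injective solution has positive Jacobian}.

\section{Compactness of stationary embeddings}\label{compsec}

We need a form of the Courant--Lebesgue lemma.

\begin{lemma}\label{CL}
Let $\varphi$ be a continuous Sobolev function on $\C/2\pi i\mathbb Z$ with $\int|\nabla\varphi|^2\le M$. Suppose that $\varphi$ is constant on each of two noncontractible closed curves, and that the two values differ by $\epsilon>0$. Then the distance between the curves is at least $\exp(-\pi M/(2\epsilon^2))$.
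\end{lemma}

\begin{proof}
Suppose the distance is $d<1$ and is attained at a point $z_0$ of the first curve. Every circle $|z-z_0|=r$ with $d<r<1$ meets both curves. For almost every such $r$, the integral of $|\nabla\varphi|^2$ over the circle is at least $(2\epsilon)^2/(2\pi r)$. Integration in $r$ gives $M\ge(2\epsilon^2/\pi)\log(1/d)$.
\end{proof}

\begin{proposition}\label{gradient}
Let $K\subset\operatorname{int}K'$ be compact subcylinders of $\Omega^*$, and let $R>0$. Every $\gamma$-stationary embedding $g$ of a neighborhood of $K'$ into $Z(-R,R)$ with $0<|\gamma|\le R$ satisfies
\[
|\nabla u|\le C\quad\text{on }K .
\]
The constant depends only on $K$, $K'$, $R$ and the restriction of $W$ to $K'$.
\end{proposition}

\begin{proof}
Write $v=v(\nabla u)$, $q=1/v$ and $f=g^{-1}$.

\emph{Step 1: a differential inequality.} Differentiate \eqref{mse} in $w_k$ and multiply by $v_{p_k}$. With summation over repeated indices,
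\[
\partial_i\big(F_{p_ip_j}\partial_jv\big)=F_{p_ip_j}v_{p_kp_l}u_{jk}u_{il}-v_{p_k}\big(F_{p_ip_jw_k}u_{ij}+F_{p_iw_iw_k}\big).
\]
Put $B=v_{pp}^{1/2}\,D^2u\,v_{pp}^{1/2}$. By Lemma~\ref{Flemma}(b), the right side is at least $c|B|^2-C|B|-C$, which is bounded below. Hence
\[
\dv\big(v^2F_{pp}\nabla q\big)\le C\quad\text{in }K'.
\]
In the variable $z=g(w)$ this becomes
\[
\dv_z(\mathcal A\nabla_zq)\le\frac C{J_g},\qquad \mathcal A=\frac{v^2}{J_g}\,Dg\,F_{pp}\,Dg^\top .
\]
The eigenvalues of $v_{pp}$ are $v^{-3}$, in the direction of $p$, and $v^{-1}$. So $\det\mathcal A\asymp1$. By \eqref{sizes}, with $\xi=\nabla u^*$ and $p=\nabla u$,
\[
\operatorname{tr}\mathcal A\le C\,\frac{v^2\big(|\xi|^2v^{-1}+|p|^2v^{-3}\big)}{|p|^2v^{-1}}\le C .
\]
Thus $\mathcal A$ is uniformly elliptic, with constants independent of the size of $\nabla u$. Where $q<3/4$ we have $1/J_g\asymp|\gamma|v/|p|^2\le Cq$. It follows that $\hat q=\min(q,1/2)$ is a positive weak supersolution:
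\begin{equation}\label{super}
\dv_z(\mathcal A\nabla_z\hat q)-C\hat q\le0\quad\text{in }g(\operatorname{int}K').
\end{equation}

\emph{Step 2: a Harnack chain.} By \eqref{Df}, $\int_{g(K')}|Df|^2\le C$. Extend $\re f$ from $g(K')$ to the whole cylinder by constants. Apply Lemma~\ref{CL} to the images of the boundary circles of $K$ and $K'$. We obtain $r\in(0,1/4)$, independent of $g$, such that
\begin{equation}\label{disks}
B(z,4r)\subset g(K')\qquad\text{for all }z\in g(K).
\end{equation}
The weak Harnack inequality \cite[Theorem~8.18]{GT} for \eqref{super} gives
\[
\int_{B(z,2r)}\hat q\le C\inf_{B(z,r)}\hat q\qquad(z\in g(K)).
\]
So the integrals on the left are comparable at points of $g(K)$ at distance at most $r$. The set $g(K)$ is connected and lies in $Z(-R,R)$. Any two of its points are therefore joined by a bounded number of such steps, and a bounded number of the disks cover it. Hence
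\begin{equation}\label{harnack}
\int_{g(K)}q\le2\int_{g(K)}\hat q\le C\min_{g(K)}q .
\end{equation}

\emph{Step 3: a lower bound for the integral.} By \eqref{sizes},
\[
\int_{g(K)}q\asymp\frac1{|\gamma|}\int_K|\nabla u^*|^2 .
\]
If $\gamma<0$, the right side equals $\int_K|\nabla Y|^2\ge|K|$. If $\gamma>0$, it equals $\int_K|\nabla X|^2$. In that case fix a compact subcylinder $K''\subset\operatorname{int}K$. By \eqref{disks}, applied to a smaller pair of cylinders, $g(K'')$ contains a disk of definite radius. So $\osc_{K''}X\ge c$. Since $g$ is open, $X$ obeys the maximum and minimum principles. The standard oscillation estimate for such functions (see \cite[\S3]{IKKO}) gives $(\osc_{K''}X)^2\le C\int_K|\nabla X|^2$.

In both cases $\int_{g(K)}q\ge c$, and \eqref{harnack} gives $v\le C$ on $K$.
\end{proof}

\begin{corollary}\label{compact}
Let $g_n\colon D_n\to Z(-R,R)$ be $\gamma_n$-stationary embeddings, where the subcylinders $D_n$ exhaust $\Omega^*$ and $\gamma_n\to\gamma\in\R$. Then a subsequence converges in $C^\infty_{loc}$ to a $\gamma$-stationary embedding of $\Omega^*$.
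\end{corollary}

\begin{proof}
We may assume that the $\gamma_n$ are all positive or all negative, since the conformal case is Montel's theorem. By Proposition~\ref{gradient}, the $\nabla u_n$ are locally bounded. So the $g_n$ are locally uniformly quasiconformal. A subsequence converges locally uniformly to a map $g$ that is injective or constant \cite{AIMb}. It is not constant, because it winds around the cylinder.

The interior H\"older estimate for the gradient \cite[Theorem~13.1]{GT} and the Schauder estimates bound all derivatives of $\nabla u_n$ locally. So the matrices $\sigma_n$ in \eqref{linear} are bounded in $C^\infty_{loc}$ and locally uniformly elliptic. As \eqref{linear} is linear, it is satisfied by $g_n$ or by $ig_n$. Along a further subsequence the convergence is therefore smooth, and $g$ or $ig$ solves a system of the same kind. Being injective, $g$ has positive Jacobian. Stationarity passes to the limit by continuity of $T$.
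\end{proof}

\section{The approximating problems}\label{apprsec}

\begin{proposition}\label{model}
Let $D=Z(a,b)$ be a finite cylinder. Let $W$ be a normalized elliptic conformal integrand on $\overline D$ that equals a constant multiple of $W_e$ near $\partial D$. Then for every $\tau\in(0,\infty)$ there is a stationary embedding of $D$ onto $Z(0,\tau)$, and it extends to a diffeomorphism of the closures.
\end{proposition}

\begin{proof}
Let $\Sigma=\diag(-1,1)$. Extend $W$ to the infinite cylinder by requiring $W(r(w),A)=W(w,\Sigma A\Sigma)$ for the reflections $r$ in the circles $s\in a+(b-a)\mathbb Z$. The extension is a normalized elliptic conformal integrand, and $F(r(w),p)=F(w,p\Sigma)$. It descends to the torus with periods $2(b-a)$ and $2\pi i$.

For $\lambda\ge0$ we look for smooth solutions of \eqref{mse} of one of the forms
\[
\text{(I)}\quad u=\lambda t+\psi,\qquad\qquad\text{(II)}\quad u=\lambda s+\psi,
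\]
where $\psi$ is a function on the torus with mean zero. By strict convexity of $F$ there is at most one solution of each form. By the implicit function theorem, the set of $\lambda$ for which it exists is open in $[0,\infty)$, and the solution depends smoothly on $\lambda$. This set contains $0$.

Consider a solution with $\lambda>0$, and define $u^*$ by \eqref{system}. The lift of $u^*+iu$ to $\C$ is quasiregular, and it is the sum of a real-linear map and a doubly periodic one. The determinant of the linear part is the mean of the Jacobian, so it is positive. Thus the lift is proper and has degree one. By Stoilow's factorization it is a homeomorphism. By the remark after \eqref{linear} it is a diffeomorphism.

In case (I), uniqueness shows that $u$ is even under the reflections. So $u^*$ is odd up to additive constants, and it is constant on the circles of reflection. Put $\gamma=\lambda^2$. In case (II), uniqueness and the evenness of $F$ show that $u$ is odd up to additive constants. So $u$ is constant on those circles, and it increases by $\lambda(b-a)$ across $D$. By the divergence theorem and Jensen's inequality,
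\begin{equation}\label{fluxlow}
\lambda(b-a)\int_{s=a}F_{p_1}\,dt=\int_DF_p\cdot\nabla u\ge c\int_D(v-1)\ge c\big(\sqrt{1+\lambda^2}-1\big).
\end{equation}
Hence we can define $\gamma<0$ by the equality in \eqref{flux}.

In both cases $g=(u^*+iu)/\sqrt\gamma$ is a $\gamma$-stationary embedding of the infinite cylinder. After a translation, it maps $D$ onto some $Z(0,\tau(\lambda))$ and $Z(2a-b,2b-a)$ onto $Z(-\tau(\lambda),2\tau(\lambda))$. Since $|F_p|\le C$,
\begin{equation}\label{taulambda}
\tau(\lambda)\le C/\lambda\ \text{ in case (I)},\qquad
\tau(\lambda)=\frac{\lambda(b-a)}{\sqrt{|\gamma|}}\ge c\lambda\ \text{ in case (II)}.
\end{equation}
By \eqref{flux}, \eqref{fluxlow} and \eqref{taulambda}, $\gamma$ and $\tau(\lambda)$ are bounded when $\lambda$ stays in a compact subset of $(0,\infty)$. Proposition~\ref{gradient} then bounds $\nabla u$ on $\overline D$, and hence on the torus. Elliptic regularity bounds the higher derivatives. So the set of admissible $\lambda$ is also closed, and it equals $[0,\infty)$.

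The linearization of \eqref{mse} at $u=0$ is the Laplace equation. Thus $\psi/\lambda\to0$ in $C^2$, and $\tau(\lambda)\to b-a$, as $\lambda\to0$. By continuity and \eqref{taulambda}, case (I) gives every $\tau<b-a$ and case (II) gives every $\tau>b-a$. For $\tau=b-a$ we take a translation.
\end{proof}

\subsection{The approximating sequence}\label{sequence}
We return to a general $W$ on $\Omega^*$. Fix $\tau<\infty$ and a \emph{reference map} $h\in\Ho(Z(0,\tau'),\Omega^*)$ of finite energy, where $\tau'<\infty$. Let $D_n\Subset\Omega^*$ be subcylinders that increase to $\Omega^*$, and put $G_n=h^{-1}(D_n)$. Then $\Mod G_n$ increases to $\tau'$.

Choose constants $k_n$ with $k_nW_e\ge W$ on $\overline{D_n}$, and put
\[
W_n=(1-\chi_n)W+\chi_nk_nW_e\ \ge W .
\]
Here $\chi_n(s)\in[0,1]$ is smooth, equals $1$ near $\partial D_n$, and is supported within distance $1/n$ of $\partial D_n$. Write $\E_n$ and $F_n$ for the objects that belong to $W_n$. By dominated convergence, we may take the support of $\chi_n$ so thin that
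\begin{equation}\label{thin}
\int_{G_n}(W_n-W)(h,Dh)\le\frac1n .
\end{equation}
Proposition~\ref{model} gives embeddings $g_n=X_n+iY_n$ of $D_n$ onto $Z(0,\tau)$ that are $\gamma_n$-stationary for $W_n$. Put $f_n=g_n^{-1}$. On each compact subset of $\Omega^*$ we have $W_n=W$ for large $n$. So if the $\gamma_n$ are bounded, Corollary~\ref{compact} gives a subsequence along which $\gamma_n\to\gamma$ and $g_n$ converges smoothly to a $\gamma$-stationary embedding
\[
g=X+iY\colon\Omega^*\to Z(0,\tau).
\]
If $X$ tends to $0$ at the left end and to $\tau$ at the right end, then $g$ is proper and hence onto.

\section{Proof of Theorem~\ref{main} and Theorem~\ref{range}}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{min}, it is enough to find a stationary embedding of $\Omega^*$ onto $Z(0,\tau)$. For $\tau=\omega$ a translation will do, so let $\tau<\omega$. We use \S\ref{sequence} with a reference map $h$ defined on $Z(0,\tau/2)$.

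For large $n$ we have $\Mod D_n>\tau$, so $\gamma_n>0$. By \eqref{tangent} and \eqref{thin},
\[
\E[h]+1\ge2\pi\gamma_n(\tau-\Mod G_n)\ge\pi\tau\gamma_n .
\]
Hence the limits $\gamma\ge0$ and $g$ exist. If $\gamma=0$, then $g$ is a noncontractible conformal embedding of $\Omega^*$ in $Z(0,\tau)$. This contradicts $\tau<\omega$. So $\gamma>0$.

Now \eqref{identity} shows that the functions $\varphi_n=X_n\circ h$ have bounded Dirichlet integrals. Extend $\varphi_n$ by $0$ to the left of $G_n$ and by $\tau$ to the right. Let $0<\epsilon<\tau$. By Lemma~\ref{CL}, the Jordan curve $\{\varphi_n=\epsilon\}$ is at distance at least $d(\epsilon)>0$ from the circle $x=0$, uniformly in $n$. Therefore $\varphi_n<\epsilon$ for $x<d(\epsilon)$. In the limit, $X\circ h\le\epsilon$ for $0<x<d(\epsilon)$. Thus $X\to0$ at the left end. In the same way $X\to\tau$ at the right end, and $g$ is onto.
\end{proof}

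\begin{proof}[Proof of Theorem~\ref{range}, except for part (b)]
By Theorem~\ref{main} we need only consider $\tau>\omega$. For any reference map, the constants $\gamma_n$ of \S\ref{sequence} are then negative, and they are bounded by \eqref{flux}. So the limits $\gamma\le0$ and $g$ exist. We claim that
\begin{equation}\label{sandwich}
\EE(\tau)\le\E[f_n]\le\E_n[f_n]\le2\pi\tau|\gamma_n| .
\end{equation}
The last inequality follows from \eqref{sign}. For the first, let $\mu_\theta$ be the Beltrami coefficient of $g_n$ on $D_n\cap\{s<\theta\}$, and let it be $0$ elsewhere in $\Omega^*$. By the measurable Riemann mapping theorem, there is a quasiconformal map with this coefficient from $\Omega^*$ onto a cylinder $Z(0,\tau_\theta)$, and $\tau_\theta$ is continuous in $\theta$. For small $\theta$ we have $\tau_\theta=\omega$. For large $\theta$ the image contains a noncontractible conformal copy of $Z(0,\tau)$, so $\tau_\theta\ge\tau$. Choose $\theta$ with $\tau_\theta=\tau$. Over $D_n\cap\{s<\theta\}$, the inverse map agrees with $f_n$ up to a conformal change of variable. Elsewhere its energy density vanishes a.e. Its energy is thus at most $\E[f_n]$, which proves \eqref{sandwich}.

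\emph{Step 1: every minimizer is the inverse of a stationary embedding.} Let $h$ be a minimizer on $Z(0,\tau)$, and take it as the reference map. Let $\delta_n$ be the last integrand in \eqref{identity} for $W_n$, $g_n$ and $h|_{G_n}$. By \eqref{thin} and \eqref{sandwich},
\[
\int_{G_n}\delta_n\le\E[h]+\frac1n-\EE(\tau)+2\pi|\gamma_n|(\tau-\Mod G_n)\longrightarrow0 .
\]
By Fatou's lemma, $\delta(Dg(h)^{-1},Dh)=0$ a.e. So $g\circ h$ is a noncontractible conformal embedding of $Z(0,\tau)$ in itself. Such a map is an automorphism. Hence $g$ is onto, and $h=g^{-1}$ up to that automorphism.

Let $\mathcal T$ be the set of finite $\tau>\omega$ for which $\EE(\tau)$ is attained. By Step~1 and Corollary~\ref{min}, $\tau\in\mathcal T$ exactly when $\Omega^*$ has a stationary embedding onto $Z(0,\tau)$. In that case $\gamma<0$, and the minimizer is smooth and unique as stated.

\emph{Step 2: $\mathcal T\subset(\tau_\circ,\infty)$.} Let $\tau\in\mathcal T$, with minimizer $f$. Then $\E[f]>0$, and \eqref{tangent} gives $\EE(\tau')>0$ for all $\tau'>\tau-\E[f]/(2\pi|\gamma|)$. Hence $\tau_\circ<\tau$.

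\emph{Step 3: if $\tau_\circ<\tau<\tau'$ and $\tau'\in\mathcal T$, then $\tau\in\mathcal T$.} Let $g'=X'+iY'$ be the $\gamma'$-stationary embedding onto $Z(0,\tau')$, and take $h=(g')^{-1}$ as the reference map. Since $\EE(\tau)>0$, \eqref{sandwich} gives $\gamma<0$. Apply \eqref{tangent} to $g_n$ and $h|_{G_n}$, and apply \eqref{identity} to $g'|_{D_n}$ and $f_n$. This gives
\begin{align*}
\E[h|_{G_n}]+1/n&\ge\E_n[f_n]+2\pi|\gamma_n|(\Mod G_n-\tau),\\
\E_n[f_n]\ge\E[f_n]&\ge\E[h|_{G_n}]-2\pi|\gamma'|(\tau'-\tau).
\end{align*}
Adding and letting $n\to\infty$, we find $|\gamma|\le|\gamma'|$. Put
\[
u_n=\sqrt{|\gamma_n|}\,X_n,\qquad u=\sqrt{|\gamma|}\,X,\qquad u'=\sqrt{|\gamma'|}\,X',
\]
and let $H_n=\tau\sqrt{|\gamma_n|}$, $H=\tau\sqrt{|\gamma|}$, $H'=\tau'\sqrt{|\gamma'|}$. Then $H_n\to H<H'$. The function $u'$ is positive and tends to $H'$ at the right end. So for large $n$ we have $u_n<u'$ on $\partial D_n$, and the set $O_n=\{u_n>u'\}$ is relatively compact in $D_n$.

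The function $u_n$ solves the Euler--Lagrange equation of the convex integrand $F_n$, and $F\le F_n$. Hence
\[
\int_{O_n}F(w,\nabla u_n)\le\int_{O_n}F_n(w,\nabla u_n)\le\int_{O_n}F_n(w,\nabla u')\le\int_{O_n}F(w,\nabla u')+\frac1n .
\]
For the last inequality, note that $A=(Dg')^{-1}$ is optimal in \eqref{F} for $F(w,\nabla u')$. Use the same matrix for $F_n$ and apply \eqref{thin}. Testing the equation \eqref{mse} for $u'$ with $(u_n-u')_+$, we conclude that
\[
\int_{O_n}\big(F(w,\nabla u_n)-F(w,\nabla u')-F_p(w,\nabla u')\cdot\nabla(u_n-u')\big)\le\frac1n .
\]
The integrand is nonnegative. By Fatou's lemma and strict convexity, $\nabla u=\nabla u'$ on $\{u>u'\}$. So $(u-u')_+$ is constant. It vanishes near the right end, because $u\le H<H'$. Thus $0\le u\le u'$, and $X\to0$ at the left end.

Since $F$ and $F_n$ are even, the same argument applies to $H_n-u_n$ and $H'-u'$, with the ends exchanged. It gives $0\le H-u\le H'-u'$. So $X\to\tau$ at the right end, and $\tau\in\mathcal T$.

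\emph{Step 4: the endpoint.} If $\mathcal T$ is empty, put $\tau_\diamond=\tau_\circ$. Otherwise put $\tau_\diamond=\sup\mathcal T$, and suppose that it is finite. Take $\tau_j\in\mathcal T$ strictly increasing to $\tau_\diamond$, with stationary embeddings $g_j$ and constants $\gamma_j<0$. Applying \eqref{tangent} in both directions shows that $|\gamma_j|$ is nondecreasing. It is bounded by \eqref{flux}. So $\gamma_j$ has a negative limit, and the numbers $H_j=\tau_j\sqrt{|\gamma_j|}$ converge.

The solution $u_j=\sqrt{|\gamma_j|}\,X_j$ of \eqref{mse} tends to $0$ and $H_j$ at the two ends. By the maximum principle, $|u_j-u_k|\le|H_j-H_k|$. Hence the $X_j$ converge uniformly on $\Omega^*$. The limit embedding given by Corollary~\ref{compact} is therefore onto $Z(0,\tau_\diamond)$, and $\tau_\diamond\in\mathcal T$.

\emph{Step 5: proof of (a).} Here the uniformizing map is smooth up to the boundary. So we may assume that $W$ is an elliptic conformal integrand on the closure of $\Omega^*=Z(0,\omega)$. For small $H>0$, the implicit function theorem gives a solution $u$ of \eqref{mse} with boundary values $0$ and $H$, and $u/H\to s/\omega$ in $C^2$ as $H\to0$. Define $u^*$ by \eqref{system} and $\gamma<0$ by \eqref{flux}. With a suitable additive constant in $u^*$, the map $g=(u^*+iu)/\sqrt\gamma$ tends to the identity in $C^1(\overline{\Omega^*})$. Its real part is constant on each boundary circle. For small $H$ it is thus a stationary embedding onto $Z(0,\tau_H)$, and $\tau_H\to\omega$. By Corollary~\ref{min}, $\tau_H>\omega$ and $\tau_H\in\mathcal T$. Step~2 now gives $\tau_\circ=\omega<\tau_\diamond$.
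\end{proof}

\section{Finsler metrics and two examples}\label{exsec}

\begin{proof}[Proof of Corollary~\ref{finsler}]
The integrand \eqref{KS} is continuous and satisfies (W1). To prove smoothness on $\M$, it is therefore enough to consider $Az=z+\nu\bar z$ with $|\nu|\le1$. Expand
\[
N^2(w,\zeta)=|\zeta|^2\sum_{m\in\mathbb Z}c_m(w)(\zeta/|\zeta|)^m .
\]
The terms with odd $m$ contribute nothing to \eqref{KS}. Let $m=2k\ge0$ and $|\nu|<1$, and put $\zeta=Ae^{i\theta}$ and $\lambda=e^{2i\theta}$. Then
\[
|\zeta|^2(\zeta/|\zeta|)^{2k}=\lambda^k(1+\nu/\lambda)^{1+k}(1+\bar\nu\lambda)^{1-k}.
\]
By the binomial theorem, the mean of this expression over $\theta$ is the polynomial
\[
\nu^k\big(1+k+(1-k)|\nu|^2\big).
\]
The terms with negative $m$ are the complex conjugates. The $c_m$ and all their derivatives decay faster than any power of $|m|$, locally uniformly in $w$. So $W$ is smooth up to $|\nu|=1$.

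For small $c>0$ the function $N^2-c|\zeta|^2$ is convex in $\zeta$. Hence $W-c|A|^2$ is convex in $A$, and (W2) follows.
\end{proof}

In the two examples, $W$ is the Dirichlet integrand of a Riemannian metric. Suppose that $f$ is a minimizer for some $\tau>\omega$, and let $X+iY$ be its inverse. Then $\gamma<0$, and in the target metric $f_x\perp f_y$ and $|f_y|^2=|f_x|^2+|\gamma|$. So $|\nabla Y|=1/|f_y|$, and
\begin{equation}\label{Y}
|\nabla Y|\le|\gamma|^{-1/2},\qquad \int_{\Omega^*}|\nabla Y|^2=\int_\Omega\frac{|f_x|}{|f_y|}\le2\pi\tau .
\end{equation}

\begin{example}
By \eqref{Y}, every noncontractible loop in the target has length at least $2\pi\sqrt{|\gamma|}$. The metric $\rho=s$ on $Z(0,\omega)$ has arbitrarily short loops of this kind. So it has no minimizer for any finite $\tau>\omega$. The inequality between the moduli in Theorem~\ref{main} therefore cannot be weakened.
\end{example}

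\begin{example}[Proof of Theorem~\ref{range}(b)]
We construct a metric on $Z(0,1)$, using coordinates $x,y$. For $0\le\lambda\le1$, let $\Gamma_\lambda$ be the staircase formed by the horizontal segments
\[
y=(1+\lambda)9^{-k},\qquad (2-\lambda)3^{-k-1}\le x\le(2-\lambda)3^{-k}\qquad(k\ge0)
\]
and the vertical segments that join consecutive ones. These staircases are disjoint. They fill a channel that narrows to the boundary point $0$.

For $0<x<1$ and $0\le y\le2\pi$, put $\psi=\lambda$ on $\Gamma_\lambda$, $\psi=0$ below the channel and $\psi=1$ above it. Then $\psi$ is locally Lipschitz, and $d\psi$ is a closed form on the cylinder. On the trapezoids swept by the horizontal segments, $\psi_x=0$. On the $k$-th trapezoid swept by the vertical segments, $\psi_y=0$ and $|\psi_x|=3^{k+1}$. That trapezoid has area at most $2\cdot3^{-k-1}9^{-k}$. Hence $\int\psi_x^2<\infty$.

Choose a smooth function $q\colon Z(0,1)\to(0,1/2]$ that equals $1/2$ on the trapezoids of the second kind. On those of the first kind, make it so small outside thin neighborhoods of the slanted sides that $\int q\psi_y^2<\infty$. Let the target be $Z(0,1)$ with the metric
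\[
\frac{q^2dx^2+dy^2}{1-q^2}.
\]
It has finite area. Its Dirichlet integral is $\int(\varphi_x^2/q+q\varphi_y^2)\,dx\,dy$. This is finite for $\psi$. For the function $y$ it is at most $\pi$, so $\omega\le1/2$. The identity map is $(-1)$-stationary, so it is a minimizer by Corollary~\ref{min}. Hence $\tau_\circ<1\le\tau_\diamond$.

Suppose that $\tau_\circ=\omega$. Then minimizers exist for all $\tau\in(\omega,1)$. Let $Y_\tau$ be the corresponding functions in \eqref{Y}. Let $s+it$ be a conformal map of the target onto $Z(0,\omega)$ that preserves the ends. Since $Y_\tau$ has period $2\pi$,
\begin{equation}\label{strong}
\int|\nabla(Y_\tau-t)|^2=\int|\nabla Y_\tau|^2-2\pi\omega\le2\pi(\tau-\omega)\longrightarrow0\qquad(\tau\downarrow\omega).
\end{equation}
Put $\varphi=\chi(x)\psi(1-\psi)\ge0$, where the smooth cutoff $\chi\ge0$ equals $1$ near $x=0$ and $0$ near $x=1$. This function is single-valued and bounded, and it has finite Dirichlet integral. The functional
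\[
L(Y)=\int d\varphi\wedge dY=-\lim_{\epsilon\to0}\int_{x=\epsilon}\varphi\,dY
\]
is therefore continuous in the Dirichlet norm. We have $L(\psi)=-\int_0^1\lambda(1-\lambda)\,d\lambda\ne0$.

On the other hand, $L(Y_\tau)=0$. Indeed, $Y_\tau$ has bounded gradient, and the cross-sections of the channel have lengths tending to $0$. By \eqref{strong}, $L(t)=0$. But $-L(t)$ is the integral of the trace of $\varphi$ over the circle $s=0$. Since $\varphi\ge0$, this trace vanishes, and $\varphi\in W_0^{1,2}(Z(0,\omega))$. Approximating $\varphi$ by test functions then gives $L(\psi)=0$, a contradiction. Hence $\omega<\tau_\circ<\tau_\diamond$.
\end{example}

\end{document}
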